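\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,bookmarks=false,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\lex}{{\operatorname{lex}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\dimv}{\dim_{\operatorname{v}}}
\newcommand{\htv}{\operatorname{ht}_{\operatorname{v}}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\upto}{,\ldots,}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\A}{{\bf A}}
\newcommand{\T}{{\bf T}}
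\newcommand{\V}{{\bf V}}
\newcommand{\lP}{{\mathsf P}}
\newcommand{\lF}{{\mathsf F}}

\begin{document}

\title{The dimension measured by a monomial order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The lexicographic order measures the Krull dimension of a
  commutative ring (Lombardi), and a graded rational monomial order
  measures the valuative dimension (Kemper and Yengui). We determine
  what an arbitrary rational monomial order or preorder measures. The
  answer is the existence of a chain of prime ideals subject to
  inequalities that can be read off from a matrix of the preorder. We
  also decide when two rational preorders measure the same thing. For
  irrational preorders we give an exact criterion in terms of
  valuations, and show that it cannot be reduced to inequalities of
  the above kind.
\end{abstract}

\maketitle

\section*{Introduction}

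Elements $a_1 \upto a_n$ of a commutative ring $\A$ are called
dependent with respect to a monomial order if they are a zero of a
polynomial over $\A$ whose smallest monomial has coefficient~$1$. For
the lexicographic order, Lombardi~\cite{Lombardi} proved in 2002 that
all sequences of length~$n$ are dependent exactly when
$\dim(\A) < n$. Kemper and Trung~\cite{KT} found that in a Noetherian
ring every other order, and even every preorder, does the same
job. Then Kemper and Yengui~\cite{KY} discovered that in general the
order matters: with a graded rational order, the Krull dimension has
to be replaced by the valuative dimension $\dimv(\A)$. Lombardi,
Neuwirth and Yengui~\cite{LNY} have since proved constructively that
this description of $\dimv(\A)$ agrees with the other constructive
ones, among them that of Coquand~\cite{Coquand}.

These theorems deal with two extreme cases. For the remaining rational
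orders, such as the block orders used for elimination, \cite{KY} shows
that the truth lies somewhere between $\dim(\A)$ and $\dimv(\A)$, and
for rational preorders it gives just one implication. We know of no
later work that closes this gap.

The main result of this note, Theorem~\ref{tMain}, is an equivalence
valid for all rings and all rational preorders. For an order it reads
as follows. A matrix of the order divides the variables into~$r$
blocks and determines numbers $\rho_{k,l}$, which are ranks of
submatrices. An independent sequence exists in $\A$ if and only if
there are prime ideals $\pp_0 \subsetneq \cdots \subsetneq \pp_r$ with
\[
  \sum_{j=k}^l \dimv\bigl((\A/\pp_{j-1})_{\pp_j}\bigr) \ge \rho_{k,l}
  \qquad (1 \le k \le l \le r).
\]
Lombardi's theorem is the case $r = n$, and the characterization of
Kemper and Yengui is the case $r = 1$. The other results are these.

\begin{itemize}
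\item For every monomial preorder, rational or not, a given sequence
  is independent if and only if some valuation realizes the preorder
  on it (Theorem~\ref{tValuation}). This yields the optimal lower
  bound for the valuative dimension of a ring with an independent
  sequence (Proposition~\ref{pBound}).
\item No irrational preorder admits a criterion like that of
  Theorem~\ref{tMain} (Proposition~\ref{pBound}). What an irrational
  order measures is not even determined by the ordered group it
  defines (Proposition~\ref{pCone}).
\item The numbers in Theorem~\ref{tMain} form a complete set of
  invariants. For $n = 1,2,3,4,5,6$, the rational orders on~$n$
  variables measure exactly $1,2,5,14,43,143$ different properties of
  rings (Corollary~\ref{cClassify}).
\item None of the implications proved by Lombardi and by Kemper and
  Yengui extends to a single further preorder
  (Corollary~\ref{cRange}).
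\end{itemize}

Our proofs are not constructive. Theorem~\ref{tValuation} is an
application of Chevalley's extension theorem, in the spirit of the
formal Positivstellensatz for valued fields in~\cite{CLR}. Studying a
chain of primes through residual transcendence degrees of valuations
goes back to Jaffard~\cite{Jaffard}. From~\cite{KY} we take the use of
monomial substitutions and the device of absorbing denominators into a
dominant element. For a different question, the finite generation of
leading term ideals, irrational orders are also known to be
exceptional~\cite{Yengui}, whereas the rational ones can be reduced to
the lexicographic order~\cite{Zheng}.

\section{Preliminaries} \label{sPreliminaries}

All rings are commutative with $1 \ne 0$. The residue field at a prime
ideal~$\pp$ is written $\kappa(\pp)$.

A {\em monomial preorder}~$<$ on $X_1 \upto X_n$ is given by a real
matrix $M$ with~$n$ columns, each of which has a first nonzero entry,
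and this entry is positive (see~\cite[Theorem~1.2]{KTA}). For
$e,f \in \QQ^n$ we write $e < f$, or $X^e < X^f$, if
$M e <_\lex M f$. The space of ties is
$H := \{e \in \QQ^n \mid M e = 0\}$, and~$<$ is an {\em order} if
$H = 0$. It is {\em rational} if $M$ can be chosen rational, and {\em
  graded} if $M$ can be chosen with a positive first row. A sequence
$a_1 \upto a_n \in \A$ is {\em $<$-dependent} if it is a zero of a
polynomial in $\A[X_1 \upto X_n]$ that has a minimal monomial with
coefficient~$1$. Otherwise it is {\em $<$-independent}. A sequence
that is independent in a quotient of $\A$ is independent in $\A$. We
say that $\A$ is {\em $<$-small} if all its sequences of length~$n$
are $<$-dependent. The known results for general rings are as follows.

\begin{theorem}[{\cite{Lombardi}, \cite[Theorems~4 and~6]{KY}}]
  \label{tKnown}
  Let $\A$ be a ring and~$<$ a monomial preorder on~$n$ variables.
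  \begin{enumerate}
  \item \label{tKnownA} If~$<$ is rational and $\dimv(\A) < n$, then
    $\A$ is $<$-small.
  \item \label{tKnownB} If~$<$ is a rational order and $\A$ is
    $<$-small, then $\dim(\A) < n$.
  \item \label{tKnownC} If~$<$ is a graded rational order and $\A$ is
    $<$-small, then $\dimv(\A) < n$.
  \item \label{tKnownD} If~$<$ is lexicographic and $\dim(\A) < n$,
    then $\A$ is $<$-small.
  \end{enumerate}
\end{theorem}

We now attach some numbers to a preorder. Let
\[
  \QQ^n = E_0 \supsetneq E_1 \supsetneq \cdots \supsetneq E_s = H
\]
be the distinct subspaces of $\QQ^n$ that are cut out by initial
segments of the rows of $M$, and set $h := \dim(H)$. A vector in
$E_{i-1} \setminus E_i$ is said to have {\em level}~$i$. For
$e,f > 0$, the level of~$e$ is smaller than that of~$f$ if and only if
$e > N f$ for all $N \in \NN$, so the $E_i$ depend only on~$<$. Each
$E_{i-1}/E_i$ is ordered like a subgroup of $\RR$. We have
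$s + h \le n$. Equality means that all $E_{i-1}/E_i$ are
one-dimensional, which happens if and only if~$<$ is rational.

Let $1 = \ell_1 < \cdots < \ell_r$ be the levels that occur among the
unit vectors $\varepsilon_1 \upto \varepsilon_n$. The $k$th {\em
  block} consists of the $X_j$ for which $\varepsilon_j$ has
level~$\ell_k$. So $r = 1$ means that~$<$ is graded, and $r = n$ means
that it is lexicographic for some numbering of the variables. Let
$Z_k$ be the span of the $\varepsilon_j$ belonging to the blocks
$k \upto r$. Set $C_k := E_{\ell_k - 1} \supseteq Z_k$ and
$C_{r+1} := H$, and for $1 \le k \le l \le r$ define
\[
  \rho_{k,l} := \dim\bigl(Z_k/(Z_k \cap C_{l+1})\bigr), \qquad
  \eta_k := \dim(Z_k \cap H).
\]
If $M$ is rational with linearly independent rows, these numbers are
easy to find. The level of $\varepsilon_j$ is the position of the
first nonzero entry in column~$j$. Take the columns of the blocks
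$k \upto r$. Then $\eta_k$ is their number minus their rank, and
$\rho_{k,l}$ is the rank of their part above row $\ell_{l+1}$ (their
full rank if $l = r$).

For valuation theory we refer to~\cite[Chap.~VI]{Bourbaki}. A {\em
  valuation on} $\A$ is a valuation~$v$ of a field $\kappa(\pp)$ that
is nonnegative on $\A/\pp$. We view it as a function on $\A$ with
value~$\infty$ on its {\em support}~$\pp$. Its {\em center} is
$\qq := \{a \in \A \mid v(a) > 0\}$, and we say that~$v$ goes {\em
  from $\pp$ to $\qq$}. It is trivial if and only if $\pp = \qq$. We
write $\Gamma_v$ for the value group, $\QQ\Gamma_v$ for its divisible
hull, and $\kappa(v)$ for the residue field. Two numbers in
$\NN \cup \{\infty\}$ will matter: the rank $\rk(v)$, which counts the
archimedean classes of positive elements of $\Gamma_v$, and
\[
  \tr(v) := \trdeg\bigl(\kappa(v)/\kappa(\qq)\bigr).
\]
The {\em valuative dimension} $\dimv(\A)$ is the supremum of the ranks
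of all valuations on $\A$ (see~\cite{Jaffard},
\cite[\S30]{Gilmer}). For $\pp \subsetneq \qq$ we have
\begin{equation} \label{eqHeight}
  \htv(\qq/\pp) := \dimv\bigl((\A/\pp)_\qq\bigr) = \sup\{\rk(v) \mid v
  \text{ goes from } \pp \text{ to } \qq\},
\end{equation}
because a valuation overring of $(\A/\pp)_\qq$ can be composed with a
valuation of its residue field so that the center becomes~$\qq$.

We use {\em Abhyankar's inequality} \cite[Chap.~VI, \S10.3]{Bourbaki}:
if~$v$ is a valuation of a field $L$ and~$w$ is its restriction to a
subfield $K$, then
\[
  \dim(\QQ\Gamma_v/\QQ\Gamma_w) +
  \trdeg\bigl(\kappa(v)/\kappa(w)\bigr) \le \trdeg(L/K).
\]
The next two lemmas record standard manipulations.

\begin{lemma} \label{lTrade}
  Let~$v$ go from $\pp$ to $\qq$, and let $x,y \in \NN$ with
  $x + y \le \tr(v)$. Then there is a valuation~$w$ from $\pp$ to
  $\qq$ with $\rk(w) \ge \rk(v) + x$ and $\tr(w) \ge y$.
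\end{lemma}

\begin{proof}
  Take $x + y$ elements of $\kappa(v)$ that are algebraically
  independent over $\kappa(\qq)$. The field they generate over
  $\kappa(\qq)$ has a monomial valuation, trivial on $\kappa(\qq)$,
  that maps the first~$x$ of them to the unit vectors of
  $(\ZZ^x,<_\lex)$ and the others to~$0$. Extend it to $\kappa(v)$ and
  compose~$v$ with the extension.
\end{proof}

Let~$v$ go from $\pp$ to $\qq$ and let $\Delta \subseteq \Gamma_v$ be
a convex subgroup. Reducing values modulo $\Delta$ gives a valuation
$v'$ from $\pp$ to $\pp' := \{a \in \A \mid v(a) \notin \Delta\}$. On
$\kappa(v')$ there is an induced valuation with value group $\Delta$
and residue field $\kappa(v)$. Its restriction to $\kappa(\pp')$ is a
valuation $v''$ from $\pp'$ to $\qq$, which agrees with~$v$ on
$\A \setminus \pp'$. We call this {\em splitting~$v$ at} $\Delta$.

\begin{lemma} \label{lSplit}
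  In this situation,
  \begin{enumerate}
  \item \label{lSplitA}
    $\dim(\QQ\Delta/\QQ\Gamma_{v''}) \le \tr(v')$,
  \item \label{lSplitB} $\tr(v) \le \tr(v') + \tr(v'')$,
  \item \label{lSplitC}
    $\rk(\Delta) + \tr(v) \le \tr(v') + \rk(v'') + \tr(v'')$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Set $d := \dim(\QQ\Delta/\QQ\Gamma_{v''})$. Abhyankar's inequality
  for $\kappa(v')/\kappa(\pp')$ gives~\eqref{lSplitA} and, after
  adding $\tr(v'')$, also $d + \tr(v) \le \tr(v') + \tr(v'')$. This
  contains~\eqref{lSplitB}. Representatives of those archimedean
  classes of $\Delta$ that miss $\Gamma_{v''}$ are linearly
  independent modulo $\QQ\Gamma_{v''}$. So
  $\rk(\Delta) \le \rk(v'') + d$, and~\eqref{lSplitC} follows.
\end{proof}

\section{Valuations and test rings} \label{sValuations}

In this section the preorder is arbitrary. We begin by translating
independence into the existence of a valuation. For $e \in \ZZ^n$ we
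write $a^e := a_1^{e_1} \cdots a_n^{e_n}$.

\begin{theorem} \label{tValuation}
  Let~$<$ be a monomial preorder and $\beta_1 \upto \beta_h$ a basis
  of $H \cap \ZZ^n$. A sequence $a_1 \upto a_n \in \A$ is
  $<$-independent if and only if there is a valuation~$v$ on $\A$,
  with center $\qq$ and with no $a_j$ in its support, such that
  \begin{enumerate}
  \item \label{tValuationA} $v(a^e) > 0$ for all $e \in \ZZ^n$ with
    $e > 0$, and
  \item \label{tValuationB} the $a^{\beta_i}$ have value~$0$, and
    their residues are algebraically independent over $\kappa(\qq)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Suppose that~$v$ exists. Take a polynomial relation between the
  $a_j$ with a minimal monomial $X^e$, divide it by $a^e$, and pass to
  $\kappa(v)$. By~\eqref{tValuationA}, only the minimal monomials
  survive. By~\eqref{tValuationB}, their coefficients lie in $\qq$, so
  none of them is~$1$.

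  Conversely, let the sequence be independent. Let
  $R \subseteq \A[X_1^{\pm 1} \upto X_n^{\pm 1}]$ be the subalgebra
  spanned by the $X^e$ with $e > 0$ or $e \in H$, and let $J$ be the
  kernel of the evaluation map $R \to \A[1/(a_1 \cdots a_n)]$. The
  constant coefficients of the elements of $J$ form an ideal of
  $\A$. This ideal is proper: if $G \in J$ had constant
  coefficient~$1$, then for large~$N$ the polynomial
  $(X_1 \cdots X_n)^N G$ would vanish at the $a_j$ in $\A$ and show
  that they are dependent. Choose a prime ideal $\qq$ containing it.

  Let $\mathfrak Q \subset R$ consist of the elements in which every
  $X^e$ with $e \in H$ has its coefficient in $\qq$. Then
  \[
    R/\mathfrak Q = (\A/\qq)[X^{\pm \beta_1} \upto X^{\pm \beta_h}]
  \]
  is a Laurent polynomial ring, so $\mathfrak Q$ is prime. Since the
  $X^e$ with $e \in H$ are units of $R$, we have
  $J \subseteq \mathfrak Q$. Choose a prime
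  $\mathfrak P \subseteq \mathfrak Q$ that is minimal over $J$, and
  set $\pp := \mathfrak P \cap \A$. The $a_j$ are not zero divisors in
  $R/J$, so they lie outside $\pp$. Therefore $R/\mathfrak P$ is a
  subring of $\kappa(\pp)$ containing $\A/\pp$, and $X^e$ corresponds
  to $a^e$. By Chevalley's theorem, some valuation ring of
  $\kappa(\pp)$ dominates $(R/\mathfrak P)_{\mathfrak Q}$. Its center
  on $\A$ is $\qq$. It satisfies~\eqref{tValuationA} because
  $X^e \in \mathfrak Q$ for $e > 0$, and~\eqref{tValuationB} because
  its residue field contains $R/\mathfrak Q$.
\end{proof}

For an order, the theorem says that $\A$ has an independent sequence
if and only if the ordered monoid $(\NN^n,<)$ embeds into the monoid
of finite values taken on $\A$ by some valuation.

Our test rings come from the classical pullback construction
(compare~\cite{Seidenberg}). Let $K_0 \upto K_m$ be fields with
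$K_m = \QQ$. For $j = 1 \upto m$, let $\V_j$ be a rank one valuation
ring of $K_{j-1}$ whose residue field $L_j$ is an extension of $K_j$
of finite transcendence degree $\delta_j$. Put $\T_m := \QQ$, and let
$\T_{j-1} \subseteq \V_j$ be the preimage of $\T_j \subseteq L_j$. We
call $\T := \T_0$ a {\em tower of type} $(\delta_1 \upto \delta_m)$,
and write $\pp_j$ for the kernel of $\T \to \T_j$. The {\em standard
  tower} $\T(\delta_1 \upto \delta_m)$ is obtained by taking $L_j$
purely transcendental over $K_j$ and $\V_j = L_j[t_j]_{(t_j)}$ with an
indeterminate $t_j$. The rings ${\bf R}$, ${\bf W}$ and ${\bf V}$
of~\cite{KY} are towers of types $(1)$, $(0,0)$ and $(0)$.

\begin{lemma} \label{lTower}
  The prime ideals of a tower $\T$ are
  $0 = \pp_0 \subsetneq \cdots \subsetneq \pp_m$. Let $i < j$,
  $\delta := \delta_{i+1} + \cdots + \delta_j$ and $x,y \in \NN$. A
  valuation~$w$ from $\pp_i$ to $\pp_j$ with $\rk(w) \ge x$ and
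  $\tr(w) \ge y$ exists if and only if
  \[
    y \le \delta \quad \text{and} \quad x + y \le j - i + \delta.
  \]
  In particular, $\dim(\T) = m$ and
  $\dimv(\T) = m + \delta_1 + \cdots + \delta_m$.
\end{lemma}

\begin{proof}
  The ideal $\pp_1$ is the maximal ideal of $\V_1$. For $f \in K_0$
  and $t \in \pp_1$ we have $t^N f \in \pp_1$ for large~$N$. It
  follows that $\T$ has fraction field $K_0$, that every nonzero prime
  of $\T$ contains $\pp_1$, and that a ring between $\T$ and $K_0$
  either equals $K_0$ or lies in $\V_1$. By induction on~$m$ we get
  the list of primes, and $\kappa(\pp_j) = K_j$.

  For the second assertion we may assume $i = 0$, and we use induction
  on~$j$. If~$w$ goes from $\pp_0$ to $\pp_j$, its ring lies in
  $\V_1$. So~$w$ can be split at some $\Delta$ in such a way that $w'$
  is the valuation of $\V_1$. Then $\tr(w') = \delta_1$ and
  $\rk(w) = 1 + \rk(\Delta)$, and $w''$ goes from $\pp_1$ to $\pp_j$
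  (it is trivial if $j = 1$). Lemma~\ref{lSplit} and induction give
  $\tr(w) \le \delta$ and $\rk(w) + \tr(w) \le j + \delta$.

  By Lemma~\ref{lTrade}, it remains to find~$w$ with $\rk(w) = j$ and
  $\tr(w) = \delta$. Take such a valuation from $\pp_1$ to $\pp_j$,
  with invariants $j - 1$ and $\delta - \delta_1$. Form its Gauss
  extension with respect to a transcendence basis of $L_1/K_1$, extend
  this to $L_1$, and compose $\V_1$ with the result.
\end{proof}

Here is the sharp form of Theorem~\ref{tKnown}\eqref{tKnownA} for
arbitrary preorders.

\begin{proposition} \label{pBound}
  Let~$<$ be a monomial preorder.
  \begin{enumerate}
  \item \label{pBoundA} If $\dimv(\A) < s + h$, then $\A$ is
    $<$-small.
  \item \label{pBoundB} Some tower of type $(0 \upto 0,h)$, with~$s$
    entries, is not $<$-small. Its valuative dimension is $s + h$.
  \item \label{pBoundC} If~$<$ is irrational, the standard tower of
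    the same type is $<$-small.
  \end{enumerate}
\end{proposition}

\begin{proof}
  \eqref{pBoundA} Let~$v$ be as in Theorem~\ref{tValuation}. For
  positive vectors~$e$ of different levels, the $v(a^e)$ lie in
  different archimedean classes, so $\rk(v) \ge s$. Also
  $\tr(v) \ge h$. Now apply Lemma~\ref{lTrade}.

  \eqref{pBoundB} Set $L_j := \QQ(X^e \mid e \in E_j \cap \ZZ^n)$,
  $K_j := L_j$ for $0 \le j < s$, and $K_s := \QQ$. Let $\V_j$ belong
  to the monomial valuation of $K_{j-1}$, trivial on $\QQ$, that sends
  $X^e$ to the class of~$e$ in $E_{j-1}/E_j$. Its residue field is
  $L_j$. The resulting tower contains all $X^e$ with $e > 0$. The
  composite of $\V_1 \upto \V_s$ satisfies the conditions of
  Theorem~\ref{tValuation} for the sequence $X_1 \upto X_n$.

  \eqref{pBoundC} The standard tower has transcendence degree
  $s + h < n$ over $\QQ$. So any~$n$ elements satisfy a nonzero
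  polynomial over $\QQ$, which can be scaled as required.
\end{proof}

By Lemma~\ref{lTower}, the two rings in~\eqref{pBoundB}
and~\eqref{pBoundC} have isomorphic spectra, and their valuations meet
the same lower bounds on rank and transcendence degree. So for an
irrational preorder, these data cannot decide whether a ring is
small. One might hope that value groups suffice, at least for graded
orders. The next example shows that the monoid of values is really
needed.

\begin{proposition} \label{pCone}
  Let $\alpha > \beta > 0$ be algebraically independent real
  numbers. The graded orders $<_1$ and $<_2$ given by
  $(1,\alpha,\beta)$ and $(1,\alpha - \beta,\beta)$ define isomorphic
  ordered groups. But there is a domain which is $<_2$-small and not
  $<_1$-small.
\end{proposition}

\begin{proof}
  Both groups are $\ZZ + \ZZ\alpha + \ZZ\beta$. Let
  $\V \subset K := \QQ(x,y)$ be the ring of the monomial valuation
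  with $x \mapsto 1$ and $y \mapsto \alpha$, and set $\A := \V[t]$. The
  monomial valuation with $t \mapsto \beta$ shows that $x,y,t$ is
  $<_1$-independent.

  Assume that $a_1,a_2,a_3 \in \A$ is $<_2$-independent, and take~$v$
  as in Theorem~\ref{tValuation}, so $\dim(\QQ\Gamma_v) \ge 3$. The
  only nontrivial valuation on $\V$ is the given one. By Abhyankar's
  inequality, $v$ extends it, has support~$0$, and satisfies
  $\dim(\QQ\Gamma_v) = 3$. So we may identify $\QQ\Gamma_v$ with
  $\QQ + \QQ\alpha + \QQ\beta \subset \RR$ in such a way that the
  $v(a_i)$ are $1$, $\alpha - \beta$ and $\beta$. Both $v(x)$ and
  $v(y) = \alpha v(x)$ lie in this space, which forces $v(x) \in \QQ$.

  Extend~$v$ to $\overline K(t)$, with $\overline K$ an algebraic
  closure. Then $v(\overline K^\times) = \Lambda := \QQ + \QQ\alpha$.
  If $c,c' \in \overline K$ and neither $v(t - c)$ nor $v(t - c')$ is
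  in $\Lambda$, these two values are equal, since otherwise the
  smaller one would be $v(c - c') \in \Lambda$. Factoring polynomials,
  we find~$\gamma$ such that all nonzero elements of $\A$ have their
  values in $\Lambda + \NN\gamma$. This set cannot contain both
  $\beta$ and $\alpha - \beta$, a contradiction.
\end{proof}

\section{Rational preorders} \label{sRational}

We come to the main result. The numbers $r$, $\rho_{k,l}$ and $\eta_k$
are those of Section~\ref{sPreliminaries}.

\begin{theorem} \label{tMain}
  For a ring $\A$ and a rational monomial preorder~$<$, the following
  are equivalent.
  \begin{enumerate}
  \item \label{tMainA} $\A$ contains a $<$-independent sequence.
  \item \label{tMainB} There are prime ideals
    $\pp_0 \subsetneq \cdots \subsetneq \pp_r$ of $\A$ and valuations
    $w_j$ from $\pp_{j-1}$ to $\pp_j$ such that
    \[
      \sum_{j=k}^l \rk(w_j) \ge \rho_{k,l} \quad \text{and} \quad
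      \sum_{j=k}^r \tr(w_j) \ge \eta_k \qquad (1 \le k \le l \le r).
    \]
  \end{enumerate}
  If~$<$ is an order, they are also equivalent to:
  \begin{enumerate}
    \setcounter{enumi}{2}
  \item \label{tMainC} There are prime ideals
    $\pp_0 \subsetneq \cdots \subsetneq \pp_r$ of $\A$ such that
    \[
      \sum_{j=k}^l \htv(\pp_j/\pp_{j-1}) \ge \rho_{k,l} \qquad (1 \le
      k \le l \le r).
    \]
  \end{enumerate}
\end{theorem}

The harder direction is from~\eqref{tMainB} to~\eqref{tMainA}, and we
prepare for it in three stages. First, the rank of a valuation is
broken up into prime ideals and transcendental residues.

\begin{lemma} \label{lRefine}
  Let~$w$ go from $\pp$ to $\qq$ and let $x \in \NN$ with
  $x \le \rk(w)$. Then there are primes
  $\pp = \qq_0 \subsetneq \cdots \subsetneq \qq_m = \qq$ and
  valuations $v_\nu$ from $\qq_{\nu-1}$ to $\qq_\nu$ such that
  $\tau := \sum_\nu \tr(v_\nu)$ satisfies
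  \[
    \tau \ge \tr(w) \quad \text{and} \quad m + \tau \ge x + \tr(w).
  \]
\end{lemma}

\begin{proof}
  We use induction on~$x$. If $x = 0$, take $m = 0$ if~$w$ is trivial,
  and $m = 1$, $v_1 = w$ otherwise. If $x > 0$, split~$w$ at a proper
  convex subgroup of rank at least $x - 1$. Then $w'$ is
  nontrivial. Apply the induction hypothesis to $w''$ and
  $x'' := \min\{x - 1,\rk(w'')\}$, and put $w'$ in front of the
  valuations obtained. This gives $\tau \ge \tr(w') + \tr(w'')$ and
  \[
    m + \tau \ge 1 + \tr(w') + x'' + \tr(w'').
  \]
  The first inequality of the lemma follows from
  Lemma~\ref{lSplit}\eqref{lSplitB}. So does the second if
  $x'' = x - 1$. If $x'' = \rk(w'')$, it follows from
  Lemma~\ref{lSplit}\eqref{lSplitC}.
\end{proof}

Second, we bring~$<$ into a normal form. Any two flags in a
finite-dimensional vector space have a common adapted basis. So there
is a basis $b_1 \upto b_n$ of $\QQ^n$ such that each $E_i$ and each
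$Z_k$ is spanned by some of its members. Since~$<$ is rational, we can
number it so that $b_i$ has level~$i$ for $i \le s$ and $b_i \in H$
for $i > s$. After scaling, $b_i > 0$ for $i \le s$, and
$\varepsilon_j = \sum_i \mu_{i,j} b_i$ with $\mu_{i,j} \in \ZZ$. Then
$(\mu_{i,j})$ is a nonsingular matrix whose first~$s$ rows
define~$<$. For $1 \le i \le n$ set
\[
  z(i) := \max\{k \le r \mid b_i \in Z_k\}, \qquad
  c(i) := \max\{k \le r \mid \ell_k \le i\}.
\]
From $Z_k \subseteq C_k$ we get $z(i) \le c(i)$. As $Z_k$ lies in
$E_{\ell_k - 1}$ but not in $E_{\ell_k}$, it contains $b_{\ell_k}$, so
$z(\ell_k) = c(\ell_k) = k$. We call $\ell_1 \upto \ell_r$ the {\em
  leaders}. Counting basis vectors gives
\begin{equation} \label{eqCount}
  \rho_{k,l} = \#\{i \le s \mid k \le z(i),\ c(i) \le l\}, \qquad
  \eta_k = \#\{i > s \mid k \le z(i)\}.
\end{equation}
Moreover, if $X_j$ is in block~$k$, then
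\begin{equation} \label{eqColumn}
  \mu_{\ell_k,j} > 0, \qquad \text{and} \qquad \mu_{i,j} = 0 \
  \text{ whenever } z(i) < k.
\end{equation}

Third, the basis vectors have to be matched with the primes and the
transcendental residues. We record these by a word in two letters
$\lP$ (``prime'') and $\lF$ (``free''), with positions numbered
$1,2,\ldots$ from left to right.

\begin{lemma} \label{lPlace}
  Suppose that a word has the letter $\lP$ in positions
  $t_1 < \cdots < t_r$, and let $t_{r+1}$ be its length plus one. If
  $t_{l+1} - t_k \ge \rho_{k,l}$ for all $k \le l$, there is an
  injective map~$\sigma$ from $\{1 \upto s\}$ to the positions of the
  word such that:
  \begin{enumerate}
  \item \label{lPlaceA} $\sigma(\ell_k)$ carries a $\lP$, and
    $\sigma(\ell_k) \le t_k$;
  \item \label{lPlaceB} $\sigma(i) \ge \sigma(\ell_{z(i)})$;
  \item \label{lPlaceC} if $\sigma(i)$ carries a $\lP$, then
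    $\sigma(i') < \sigma(i)$ for all $i' < i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Append infinitely many letters $\lP$ to the word, and place
  $i = 1 \upto s$ in turn. A leader takes the first vacant $\lP$. Any
  other~$i$ takes the first vacant position to the right of
  $\sigma(\ell_{z(i)})$. Then~\eqref{lPlaceB} holds. Both rules
  preserve the property that every $\lP$ to the left of an occupied
  position is occupied, and this yields~\eqref{lPlaceC}.

  We show by induction on~$i$ that $\sigma(i) < t_{c(i)+1}$, and that
  $\sigma(i) \le t_k$ if $i = \ell_k$. This proves~\eqref{lPlaceA} and
  shows that no appended letter is used. If $i = \ell_k$, all earlier
  indices were placed to the left of $t_k$. So $t_k$ is vacant, and
  $\sigma(i) \le t_k < t_{k+1}$.

  Now let~$i$ not be a leader, and set $l := c(i)$. Just after
  placing~$i$, let $k \le z(i)$ be minimal such that the interval
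  $I := [\sigma(\ell_k),\sigma(i)]$ is fully occupied. Such a~$k$
  exists, since $k = z(i)$ has this property. Let $i' \le i$ be placed
  in $I$, and assume $k' := z(i') < k$. By~\eqref{lPlaceC},
  $\ell_{k'}$ is placed to the left of $I$, so $i'$ is not a
  leader. Hence all positions from $\sigma(\ell_{k'})$ to $\sigma(i')$
  are occupied, which contradicts the minimality of~$k$. So every such
  $i'$ satisfies $k \le z(i')$ and $c(i') \le l$, and~\eqref{eqCount}
  gives
  \[
    \sigma(i) - t_k + 1 \le \sigma(i) - \sigma(\ell_k) + 1 \le
    \rho_{k,l} \le t_{l+1} - t_k.
  \]
  Thus $\sigma(i) < t_{l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}]
  For an order all $\eta_k$ vanish, so~\eqref{tMainB}
  and~\eqref{tMainC} are equivalent by~\eqref{eqHeight}.

  \smallskip
  \noindent \eqref{tMainA} $\Rightarrow$ \eqref{tMainB}. Let
  $a_1 \upto a_n$ be independent, and take~$v$ and $\qq$ as in
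  Theorem~\ref{tValuation}. Choose a valuation of $\kappa(v)$, trivial
  on $\kappa(\qq)$, under which the residues of the $a^{\beta_i}$ have
  $\QQ$-linearly independent values. Let~$u$ be the composite of~$v$
  with it, and let $\Delta_{r+1}$ be the kernel of
  $\Gamma_u \to \Gamma_v$. The map $e \mapsto u(a^e)$ extends to an
  injective linear map $\iota \colon \QQ^n \to \QQ\Gamma_u$ with
  $\iota(e) > 0$ for $e > 0$. Set $\Delta_1 := \Gamma_u$. For
  $2 \le k \le r$, let $\Delta_k$ be the smallest convex subgroup
  containing the $u(a_j)$ from the blocks $k \upto r$. Then
  $\Delta_1 \supseteq \cdots \supseteq \Delta_{r+1}$, and comparing
  levels shows
  \[
    \iota^{-1}(\QQ\Delta_k) = C_k \qquad (1 \le k \le r+1).
  \]

  Let $u_k$ be the valuation on $\A$ that agrees with~$u$ on elements
  whose value is in $\Delta_k$ and is~$\infty$ elsewhere. Write
  $\pp_{k-1}$ for its support and $\Gamma_k \subseteq \Delta_k$ for
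  its value group. Since~$u$ vanishes on $\A \setminus \qq$, we have
  $\pp_r = \qq$ and $\Gamma_{r+1} = 0$. An $a_j$ from block~$k$ lies
  in $\pp_k \setminus \pp_{k-1}$. Splitting $u_k$ at
  $\Gamma_k \cap \Delta_{k+1}$ yields a valuation $w_k := u_k'$ from
  $\pp_{k-1}$ to $\pp_k$, and $u_k'' = u_{k+1}$. Put
  \[
    W_k := \iota^{-1}(\QQ\Gamma_k), \qquad U_k := W_k \cap C_{k+1}.
  \]
  Then $Z_k \subseteq W_k \subseteq C_k$,
  $W_{k+1} \subseteq U_k$ and $W_{r+1} = 0$.

  The space $W_k/U_k$ embeds into $\QQ\Gamma_{w_k}$. As~$<$ is
  rational, it has a basis represented by positive vectors of
  pairwise different levels, and their images lie in different
  archimedean classes. Furthermore, $U_k/W_{k+1}$ embeds into
  $\QQ(\Gamma_k \cap \Delta_{k+1})/\QQ\Gamma_{k+1}$. With
  Lemma~\ref{lSplit}\eqref{lSplitA} we obtain
  \[
    \rk(w_k) \ge \dim(W_k/U_k), \qquad \tr(w_k) \ge \dim(U_k/W_{k+1}).
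  \]
  The number $y_k := \dim\bigl((W_k \cap H)/(W_{k+1} \cap H)\bigr)$ is
  at most $\dim(U_k/W_{k+1})$. So by Lemma~\ref{lTrade} we can change
  $w_k$, keeping its support and center, to achieve $\tr(w_k) \ge y_k$
  and
  \[
    \rk(w_k) \ge \dim(W_k/W_{k+1}) - y_k = \dim\bigl((W_k +
    H)/(W_{k+1} + H)\bigr).
  \]
  Summation gives
  $\sum_{j=k}^r \tr(w_j) \ge \dim(W_k \cap H) \ge \eta_k$ and
  \[
    \sum_{j=k}^l \rk(w_j) \ge \dim\bigl((W_k + H)/(W_{l+1} + H)\bigr)
    \ge \rho_{k,l},
  \]
  where we used $Z_k \subseteq W_k$ and
  $W_{l+1} + H \subseteq C_{l+1}$.

  \smallskip
  \noindent \eqref{tMainB} $\Rightarrow$ \eqref{tMainA}. We may factor
  out $\pp_0$, so $\A$ is a domain and $\pp_0 = 0$. The inequalities
  in~\eqref{tMainB} remain true for $x_j := \min\{\rk(w_j),n\}$ and
  $y_j := \min\{\tr(w_j),n\}$ in place of $\rk(w_j)$ and
  $\tr(w_j)$. Apply Lemma~\ref{lRefine} to each $w_j$ and $x_j$, and
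  join the chains. We get primes
  $0 = \qq_0 \subsetneq \cdots \subsetneq \qq_m$ and valuations
  $v_\nu$ from $\qq_{\nu-1}$ to $\qq_\nu$. With
  $\delta_\nu := \min\{\tr(v_\nu),2n\}$, form the word
  \[
    \lP\lF^{\delta_1}\, \lP\lF^{\delta_2} \cdots \lP\lF^{\delta_m}.
  \]
  We call $\lP\lF^{\delta_\nu}$ its $\nu$th {\em step}, and the part
  coming from $w_j$ its $j$th {\em segment}. That segment begins with
  $\lP$, has length at least $x_j + y_j$, and contains at least $y_j$
  letters $\lF$.

  Reserve $y_j$ letters $\lF$ in the $j$th segment. After deleting the
  reserved letters, Lemma~\ref{lPlace} applies, with $t_j$ the
  beginning of the $j$th segment. It places the indices $i \le s$, and
  we then restore the deleted letters. Since
  $\sum_{j \ge k} y_j \ge \eta_k$, the indices $i > s$ can be placed
  on distinct reserved letters, each in a segment numbered at least
  $z(i)$: treat them in order of decreasing $z(i)$ and
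  use~\eqref{eqCount}. Now~$\sigma$ is defined and injective on
  $\{1 \upto n\}$, and properties~\eqref{lPlaceB} and~\eqref{lPlaceC}
  of Lemma~\ref{lPlace} hold for all~$i$.

  Next we attach to each letter in step~$\nu$ a fraction with
  numerator and denominator in $\A \setminus \qq_{\nu-1}$. For the
  letters $\lF$, choose fractions whose images in
  $\kappa(\qq_{\nu-1})$ have $v_\nu$-value~$0$ and whose residues are
  algebraically independent over $\kappa(\qq_\nu)$. For the letters
  $\lP$ we proceed from right to left. Let $D_\nu$ be the product of
  the numerators and denominators attached to all letters to the right
  of the $\lP$ of step~$\nu$, so $D_\nu \notin \qq_{\nu-1}$. Attach to
  this $\lP$ an element $\pi_\nu \in \qq_\nu \setminus \qq_{\nu-1}$
  that is divisible by $D_\nu^N$, where $N := \max|\mu_{i,j}|$. Let
  $g_i$ be the element attached to position $\sigma(i)$, and define
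  \[
    a_j := \prod_{i=1}^n g_i^{\mu_{i,j}} \qquad (j = 1 \upto n).
  \]
  If $X_j$ is in block~$k$, then $g_{\ell_k}$ is some $\pi_\nu$, and
  by~\eqref{eqColumn} it has a positive exponent in $a_j$. Every other
  $g_i$ occurring in $a_j$ has $z(i) \ge k$, and hence
  $\sigma(i) > \sigma(\ell_k)$. So the choice of $\pi_\nu$ ensures
  $a_j \in \A$.

  We claim that $a_1 \upto a_n$ is independent. Take a polynomial over
  $\A$ vanishing at this sequence, with a minimal monomial $X^e$ whose
  coefficient is $c_0$. Divide it by $X^e$ and substitute
  $X_j \mapsto \prod_i Y_i^{\mu_{i,j}}$. The result is a Laurent
  polynomial $Q$ with $Q(g) = 0$ and constant coefficient $c_0$. All
  its exponent vectors~$f$ satisfy
  \begin{equation} \label{eqLex}
    (f_1 \upto f_s) \ge_\lex 0.
  \end{equation}
  Let $Q_\nu$ be the sum of those terms of $Q$ that involve no $Y_i$
  with $\sigma(i)$ in the steps $1 \upto \nu$. The $g_i$ placed after
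  step~$\nu$ are units of $\A_{\qq_\nu}$, so $Q_\nu(g)$ has an image
  in $\kappa(\qq_\nu)$. We show by induction that this image is
  zero. For $\nu = 0$ we have $Q_0 = Q$.

  Suppose that $Q_{\nu-1}(g)$ vanishes in $\kappa(\qq_{\nu-1})$. If
  the $\lP$ of step~$\nu$ is occupied, say by~$i$, then $i \le s$, and
  by Lemma~\ref{lPlace}\eqref{lPlaceC} none of $Y_1 \upto Y_{i-1}$
  occurs in $Q_{\nu-1}$. By~\eqref{eqLex}, $Y_i$ then occurs in
  $Q_{\nu-1}$ with nonnegative exponents only, and we have
  $v_\nu(g_i) > 0$. The elements attached to all later letters have
  $v_\nu$-value~$0$. So whether or not this $\lP$ is occupied, we may
  pass to $\kappa(v_\nu)$. There we obtain a Laurent polynomial
  relation over $\kappa(\qq_\nu)$ between the residues belonging to
  the letters $\lF$ of step~$\nu$. These residues are algebraically
  independent, so the constant term of the relation is zero. But the
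  constant term is the image of $Q_\nu(g)$, and the induction is
  complete.

  Finally, $Q_m = c_0$. Hence $c_0 \in \qq_m$, and $c_0 \ne 1$.
\end{proof}

Let us look at some cases. Suppose that~$<$ is a block order, which
compares successive groups of $n_1 \upto n_r$ variables by graded
rational orders. Then $\rho_{k,l} = n_k + \cdots + n_l$, and the
condition is
\[
  \htv(\pp_k/\pp_{k-1}) \ge n_k \qquad (k = 1 \upto r).
\]
For $r = n$ this says $\dim(\A) \ge n$, and for $r = 1$ it says
$\dimv(\A) \ge n$. As we have not used Theorem~\ref{tKnown}, both
characterizations receive new proofs. In general the sums cannot be
avoided. The orders on three variables given by
\[
  \begin{pmatrix} 1&0&0 \\ 0&1&1 \\ 0&0&1 \end{pmatrix}, \qquad
  \begin{pmatrix} 1&1&0 \\ 0&1&0 \\ 0&0&1 \end{pmatrix}, \qquad
  \begin{pmatrix} 1&1&0 \\ 0&0&1 \\ 0&1&0 \end{pmatrix}
\]
all have $r = 2$. With $d_j := \htv(\pp_j/\pp_{j-1}) \ge 1$, the
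conditions are $d_2 \ge 2$, $d_1 \ge 2$ and $d_1 + d_2 \ge 3$,
respectively. The last two orders have the same blocks, yet only the
last one has an independent sequence in $\T(0,1)$.

We close with three applications. Call two preorders on~$n$ variables
{\em equivalent} if the same rings are small for both.

\begin{corollary} \label{cClassify}
  Two rational monomial preorders on~$n$ variables are equivalent if
  and only if they have the same numbers $r$, $\rho_{k,l}$ and
  $\eta_k$. The number of equivalence classes of rational monomial
  orders on~$n$ variables is
  \[
    \sum_{r=1}^n \binom{n - 1 + \binom{r}{2}}{n - r}.
  \]
\end{corollary}

\begin{proof}
  Preorders with the same numbers are equivalent by
  Theorem~\ref{tMain}. For the converse, call a word
  $\lP\lF^{\delta_1} \cdots \lP\lF^{\delta_m}$ of length~$n$ {\em
    good} if $\T(\delta_1 \upto \delta_m)$ is not $<$-small. We
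  recover the numbers from the set of good words. Note that
  $\rho_{1,r} + \eta_1 = n$. By Theorem~\ref{tMain} and
  Lemma~\ref{lTower}, a word is good if and only if it can be cut
  into~$r$ segments, each beginning with $\lP$, for which there are
  $x_j,y_j \in \NN$ as follows: segment~$j$ has length $x_j + y_j$ and
  at least $y_j$ letters $\lF$, and
  \[
    x_k + \cdots + x_l \ge \rho_{k,l}, \qquad y_k + \cdots + y_r \ge
    \eta_k \qquad (k \le l).
  \]

  Good words can be built like this. Choose integers $\theta(i)$ with
  $z(i) \le \theta(i) \le c(i)$ for $i = 1 \upto n$, and give
  segment~$j$ one letter for each~$i$ with $\theta(i) = j$. The leader
  contributes the initial $\lP$, each $i > s$ contributes an $\lF$,
  and the other letters are arbitrary. The word is good
  by~\eqref{eqCount}. In each of the following statements, the lower
  bound comes from the above description and the construction attains
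  it.
  \begin{itemize}
  \item The least number of letters $\lP$ in a good word is~$r$. (Take
    all arbitrary letters to be $\lF$.)
  \item The least number of letters $\lF$ after the $k$th $\lP$ of a
    good word is $\eta_k$. (Take $\theta = z$, and let the arbitrary
    letters be $\lF$ before segment~$k$ and $\lP$ from there on.)
  \item Among good words with exactly~$r$ letters $\lP$, the least
    total length of the steps $k \upto l$ is $\rho_{k,l}$ if $l < r$,
    and $\rho_{k,r} + \eta_k$ if $l = r$. (Take $\theta(i)$ outside
    $[k,l]$ whenever possible, and all arbitrary letters to be $\lF$.)
  \end{itemize}
  This proves the first assertion.

  For an order, \eqref{eqCount} and inclusion--exclusion show that the
  $\rho_{k,l}$ carry the same information as the multiset of the~$n$
  intervals $[z(i),c(i)] \subseteq [1,r]$. This multiset contains
  every $[k,k]$. Conversely, given such a multiset, list it as
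  $[z(i),c(i)]$, $i = 1 \upto n$, by increasing right endpoint. Do
  this so that the first interval ending in~$k$ is $[k,k]$, and call
  its index $\ell_k$. Let $M$ be the matrix whose $j$th column is
  $\varepsilon_j$ if~$j$ is one of the $\ell_k$, and
  $\varepsilon_j + \varepsilon_{\ell_{z(j)}}$ otherwise. It defines an
  order in which $X_j$ is in block $z(j)$, and the adapted basis
  $b_i = M^{-1} \varepsilon_i$ returns the given intervals. So for
  each~$r$ we have to count the multisets of size $n - r$ taken from
  $\binom{r+1}{2}$ intervals, which gives the formula.
\end{proof}

For two variables, the next statement is largely contained in the
examples of~\cite{KY}.

\begin{corollary} \label{cRange}
  In each part of Theorem~\ref{tKnown}, the hypothesis on~$<$ is
  necessary: if the implication holds for all rings, then~$<$ is
  rational, a rational order, a graded rational order, or
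  lexicographic, respectively.
\end{corollary}

\begin{proof}
  \eqref{tKnownA} If~$<$ is irrational, then $s + h < n$, and
  Proposition~\ref{pBound}\eqref{pBoundB} gives a counterexample.

  \eqref{tKnownB} The tower $\T(0 \upto 0)$ with~$n$ zeros has
  dimension~$n$, so it has an independent sequence. It is a valuation
  domain with value group $(\ZZ^n,<_\lex)$. Hence every valuation~$v$
  on it has $\tr(v) = 0$ and a value group of the form
  $(\ZZ^k,<_\lex)$. Theorem~\ref{tValuation} now shows that $H = 0$
  and that~$<$ is given by an integer matrix.

  \eqref{tKnownC} Since $\dim \le \dimv$, the previous part shows
  that~$<$ is a rational order. The ring $\T(n-1)$ has valuative
  dimension~$n$, so it is not $<$-small. Its Krull dimension is~$1$,
  so $r = 1$ by Theorem~\ref{tMain}.

  \eqref{tKnownD} Since $\dim \le \dimv$, the first part shows
  that~$<$ is rational. The proof of Corollary~\ref{cClassify}
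  provides a tower of dimension~$r$ that is not $<$-small. Hence
  $r = n$.
\end{proof}

Finally, consider a graded rational preorder. Here $r = 1$,
$\rho_{1,1} = s$ and $\eta_1 = n - s$, so Theorem~\ref{tMain} asks for
a single valuation~$v$ with $\rk(v) \ge s$ and $\tr(v) \ge n - s$. The
case $s = 1$ turns the bound of~\cite[Corollary~9]{KY} into an
equivalence. Elements of the maximal ideal $\mm$ of a local ring are
{\em analytically independent} if all homogeneous relations between
them have their coefficients in $\mm$.

\begin{corollary} \label{cAnalytic}
  Let $\A$ be a local ring and $n \ge 1$. The maximal ideal $\mm$
  contains~$n$ analytically independent elements if and only if there
  is a nontrivial valuation~$v$ on $\A$ with $\tr(v) \ge n - 1$.
\end{corollary}

\begin{proof}
  Let~$<$ be given by $M = (1 \upto 1)$. A $<$-independent sequence
  contains no unit. For elements of $\mm$, being $<$-independent is
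  the same as being analytically independent, as observed
  in~\cite[Section~1]{KT}. Indeed, a homogeneous relation with a unit
  coefficient can be scaled to show $<$-dependence. Conversely, a
  relation of lowest degree~$d$ becomes homogeneous of degree~$d$ if
  the surplus factors in its higher terms are evaluated, and this
  changes the coefficients in degree~$d$ only modulo $\mm$. Now apply
  Theorem~\ref{tMain}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourbaki} N.~Bourbaki, {\em Commutative Algebra, Chapters
    1--7}, Springer, Berlin, 1989.

\bibitem{Coquand} T.~Coquand, {\em Space of valuations}, Ann. Pure
  Appl. Logic {\bf 157} (2009), 97--109.

\bibitem{CLR} M.~Coste, H.~Lombardi and M.-F.~Roy, {\em Dynamical
    method in algebra: effective Nullstellens\"atze}, Ann. Pure
  Appl. Logic {\bf 111} (2001), 203--256.

\bibitem{Gilmer} R.~Gilmer, {\em Multiplicative Ideal Theory}, Marcel
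  Dekker, New York, 1972.

\bibitem{Jaffard} P.~Jaffard, {\em Th\'eorie de la dimension dans les
    anneaux de polyn\^omes}, M\'em. Sci. Math. {\bf 146},
  Gauthier-Villars, Paris, 1960.

\bibitem{KT} G.~Kemper and N.~V.~Trung, {\em Krull dimension and
    monomial orders}, J. Algebra {\bf 399} (2014), 782--800.

\bibitem{KTA} G.~Kemper, N.~V.~Trung and N.~T.~V.~Anh, {\em Toward a
    theory of monomial preorders}, Math. Comp. {\bf 87} (2018),
  2513--2537.

\bibitem{KY} G.~Kemper and I.~Yengui, {\em Valuative dimension and
    monomial orders}, J. Algebra {\bf 557} (2020), 278--288. Numbering
  as in arXiv:1906.12067.

\bibitem{Lombardi} H.~Lombardi, {\em Dimension de Krull,
    Nullstellens\"atze et \'evaluation dynamique}, Math. Z. {\bf 242}
  (2002), 23--46.

\bibitem{LNY} H.~Lombardi, S.~Neuwirth and I.~Yengui, {\em Valuative
    dimension, constructive points of view}, J. Algebra {\bf 647}
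  (2024), 206--229.

\bibitem{Seidenberg} A.~Seidenberg, {\em On the dimension theory of
    rings (II)}, Pacific J. Math. {\bf 4} (1954), 603--614.

\bibitem{Yengui} I.~Yengui, {\em A counterexample to the Gr\"obner
    ring conjecture}, J. Algebra {\bf 586} (2021), 526--536.

\bibitem{Zheng} X.~Zheng, {\em Reduction of the finite generation
    problem for leading term ideals under arbitrary rational monomial
    orders to the lexicographic}, preprint, 2026, arXiv:2607.25372.

\end{thebibliography}

\end{document}
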